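\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\DeclareMathOperator{\card}{card}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Ga}{\Gamma}
\newcommand{\Om}{\Omega}
\newcommand{\p}{\partial}
\newcommand{\be}{\mathbf{e}}

\title{A short proof of the lower large deviations for the maximal flow
through a domain of $\RR^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent
{\bf Abstract:}
Put i.i.d.\ capacities on the edges of $\ZZ^d/n$, $d\geq 2$, and let $\phi_n$
be the maximal flow through a domain $\Om$ between two parts of its boundary.
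Cerf and Th\'eret proved that the deviations of $\phi_n/n^{d-1}$ below the
value $\phi_\Om$ of a continuous min-cut problem have probability exponentially
small in $n^{d-1}$. We give a short proof of their theorem, which requires only
a second moment. The capacity of a cutset is bounded from below by a summation
by parts against stationary streams, and these streams are supplied by the
Hahn--Banach theorem. No earlier deviation estimate on flows or cutsets is used.

\section{Definitions and main result}

Let $d\geq2$. The edges of $\ZZ^d$ carry independent capacities $t(e)\geq 0$
with the same law $\Lambda$. An edge $e/n$ of the rescaled lattice
$\ZZ^d_n=\ZZ^d/n$ inherits the capacity of $e$. The capacity of a set $E$ of
edges is $V(E)=\sum_{e\in E}t(e)$. The edges of a set of vertices are those
having both endpoints in it.

Let $\Om\subset\RR^d$ be open, bounded and connected. Its boundary $\Ga$ is
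assumed to be piecewise $C^1$, that is, contained in finitely many $C^1$
hypersurfaces.\footnote{The hypersurfaces are understood to be closed sets,
possibly with boundary. This is what gives $\Ga$ the finite area and Minkowski
content used in \cite{CT}.} The source and the sink are two disjoint,
relatively open subsets $\Ga^1,\Ga^2$ of $\Ga$. With $d_\infty$ the
$L^\infty$-distance, these sets are discretised as in \cite{CT}:
\begin{align*}
\Om_n&=\{x\in\ZZ^d_n \mid d_\infty(x,\Om)<1/n\}\,,\\
\Ga_n&=\{x\in\Om_n \mid x\text{ has a nearest neighbour outside }\Om_n\}\,,\\
\Ga^j_n&=\{x\in\Ga_n \mid d_\infty(x,\Ga^j)<1/n,\
d_\infty(x,\Ga^{3-j})\geq 1/n\}\,,\qquad j=1,2\,.
\end{align*}
A \emph{cutset} is a set of edges of $\Om_n$ which meets every path from
$\Ga^1_n$ to $\Ga^2_n$ in $\Om_n$. By the max-flow min-cut theorem, the maximal
flow from $\Ga^1_n$ to $\Ga^2_n$ in $\Om_n$ is
$$\phi_n=\min\{V(E)\mid E\text{ is a cutset}\}\,.$$
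A cutset achieving this minimum is called \emph{minimal}. We write $p_c(d)$ for
the threshold of bond percolation on $\ZZ^d$, and $\phi_\Om$ for the finite
constant of \cite{CT}, whose definition is recalled in section
\ref{sec:constant}.

\begin{thm}\label{thm:main}
Suppose that $m_2=\int x^2\,d\Lambda(x)<\infty$ and that $\Lambda(0)<1-p_c(d)$.
Then, for every $\lambda<\phi_\Om$,
$$\limsup_{n\to\infty}\frac1{n^{d-1}}\log\PP[\phi_n\leq\lambda n^{d-1}]<0\,.$$
\end{thm}

\begin{rem}
Under an exponential moment, this is the main theorem of Cerf and Th\'eret
\cite{CT}. Their proof starts from two substantial results: Zhang's bound on
the size of a minimal cutset \cite{Zhang}, and the lower large deviations in
cylinders of Rossignol and Th\'eret \cite{RT}. It reduces the domain to
cylinders through a Vitali covering of the limiting surface by balls, followed
by a surgery on the cutset in each ball. The later works on the convergence of
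minimal cutsets \cite{CTstream} and on the large deviation principle \cite{DT}
also rely on Zhang's bound and on local comparisons with cylinders.
\end{rem}

\begin{rem}
The proof below needs no covering by balls, no surgery in balls and no
deviation estimate in cylinders. The form of Zhang's bound that it requires is
proved in section \ref{sec:size}. Besides the existence of the flow constant,
which enters the definition of $\phi_\Om$, we quote only classical results that
do not concern flows. They are stated as Theorems \ref{thm:perco} to
\ref{thm:blm}.
\end{rem}

\section{The constant $\phi_\Om$}\label{sec:constant}

\subsection{Geometric preliminaries}

The compact set $\Ga$ is covered by finitely many Lipschitz images of
$[0,1]^{d-1}$. Joining them by segments, we obtain a connected set
$\Sigma\supset\Ga$ and a constant $C\geq1$ such that, for all $n$,
\begin{equation}\label{eq:sigma}
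n\Sigma\text{ meets at most }Cn^{d-1}\text{ of the cubes }x+[0,1]^d,\
x\in\ZZ^d\,.
\end{equation}
This is our only use of the regularity of $\Ga$. Since $\Om$ is open, the
neighbours of a vertex lying in $\Om$ all belong to $\Om_n$. Hence
$\Ga_n\cap\Om=\varnothing$, and therefore
\begin{equation}\label{eq:near}
d_\infty(x,\Ga)<1/n\qquad\text{for all }x\in\Ga_n\,.
\end{equation}
In particular $\card\Ga_n=O(n^{d-1})$.

We write $\cH^{d-1}$ for the $(d-1)$-dimensional Hausdorff measure. If $F$ has
finite perimeter, $\p^*F$ is its reduced boundary and $v_F$ is its exterior
unit normal (see \cite{Maggi}).

\subsection{Definition of $\nu$ and of $\phi_\Om$}\label{sec:nu}

Let $v$ be a unit vector and let $A$ be a $(d-1)$-dimensional unit cube,
centred at $0$ and orthogonal to $v$. Consider the cylinder
$Q_n=\{y+sv\mid y\in nA,\ |s|\leq n\}$. Its \emph{boundary vertices} are the
points of $Q_n\cap\ZZ^d$ with a neighbour outside $Q_n$. Let $\tau_n(v)$ be the
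least capacity of a set of edges separating, in $Q_n$, the boundary vertices
with $v\cdot x<0$ from those with $v\cdot x>0$. The flow constant is
$$\nu(v)=\lim_{n\to\infty}\frac{\EE[\tau_n(v)]}{n^{d-1}}\,.$$
When $\Lambda$ has a finite mean, this limit exists by subadditivity, does not
depend on $A$, and is continuous in $v$ (see \cite{RT}).

For $F\subset\Om$ of finite perimeter in $\Om$, set
$$\cI_\Om(F)=\int_{(\Om\cup\Ga^2)\cap\p^*F}\nu(v_F)\,d\cH^{d-1}
+\int_{\Ga^1\cap\p^*(\Om\smallsetminus F)}\nu(v_{\Om\smallsetminus F})\,
d\cH^{d-1}\,.$$
In \cite{CT} the last normal is written $v_\Om$. The two normals agree wherever
both are defined, because $\Om\smallsetminus F\subset\Om$. The constant of
Theorem \ref{thm:main} is
$$\phi_\Om=\inf_F\cI_\Om(F)\,.$$
It is finite, since $\cI_\Om(\Om)\leq\cH^{d-1}(\Ga)\max\nu$.

\section{Outline of the proof}

We first show that it is enough to consider cutsets with at most
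$\beta n^{d-1}$ edges (section \ref{sec:size}). The least capacity of such a
cutset is concentrated at surface order below its mean (section
\ref{sec:end}). Rossignol and Th\'eret \cite{RT} argued in this way in
cylinders, and we do it directly in $\Om$. It then remains to bound the mean
from below, and for this no rate of convergence is needed.

For each direction $v$, we construct a stationary stream on the whole lattice
which respects the capacities and carries a mean flux at least $\nu(v)$ in the
direction $v$ (section \ref{sec:stream}). Any portion of a cutset has a
capacity at least equal to the flux of such a stream through it. A summation by
parts turns this flux into a volume average, whose limit is given by the
ergodic theorem. Choosing the best stream at each point of the limiting surface
produces $\cI_\Om$ (section \ref{sec:lower}).

This use of duality is borrowed from homogenization theory (see \cite{JKO}).
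The closest precedents are the cell formula of Chambolle and Thouroude
\cite{ChT} for periodic surface energies, and the associated calibrations
studied by Chambolle, Goldman and Novaga \cite{CGN}.

\section{Number of edges in a minimal cutset}\label{sec:size}

\begin{prop}\label{prop:size}
Suppose that $\Lambda(0)<1-p_c(d)$. For every $\lambda\geq0$ there exists
$\beta$ such that, for all $n$,
$$\PP\big[\phi_n\leq\lambda n^{d-1}\text{ and every minimal cutset has more
than }\beta n^{d-1}\text{ edges}\big]\leq e^{-n^{d-1}}\,.$$
\end{prop}

Estimates of this kind, and the idea of proving them by renormalisation, are
due to Zhang \cite{Zhang}. Adjoining the boundary of the domain to make a
cutset connected is also a known device (see the proof of Lemma 3.2 in
\cite{DT}), and the parity argument of Step 2 follows Tim\'ar \cite{Timar}.

In this section, distances and diameters refer to $d_\infty$. We need the
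standard block estimate of supercritical percolation (see \cite{Pisztora} and
section 7.4 of \cite{Grimmett}).

\begin{thm}\label{thm:perco}
Consider bond percolation on $\ZZ^d$, $d\geq 2$, with parameter $p>p_c(d)$.
With probability tending to $1$ as $L\to\infty$, the cube $[0,L]^d$ contains an
open path of diameter $L$, and the configuration restricted to $[-L,2L]^d$ has
only one open cluster of diameter at least $L$.
\end{thm}

\begin{proof}[Proof of Proposition \ref{prop:size}]
We dilate by $n$ and work in $\ZZ^d$, with $D=n\Om_n$ and $S^j=n\Ga^j_n$. An
edge is \emph{open} if $t(e)>0$. The \emph{blocks} are the cubes
$B=La+[0,L]^d$, $a\in\ZZ^d$. Two blocks are neighbours if they intersect, and
$B^+$ is the union of $B$ and its neighbours. A block $B$ is \emph{good} if
\begin{itemize}
\item[(i)] $B$ contains an open path of diameter $L$;
\item[(ii)] $B^+$ has only one open cluster of diameter at least $L$, denoted
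by $K(B)$;
\item[(iii)] every open edge of $B^+$ has capacity at least $\eta$.
\end{itemize}
Otherwise it is \emph{bad}. Taking $L$ large and then $\eta>0$ small, we make
the probability of being bad less than a number $\eps=\eps(d)$, to be fixed in
Step 3.

Suppose that $\phi_n\leq\lambda n^{d-1}$, and let $E$ be a minimal cutset. A
block $B$ is \emph{clean} if it is good, $B^+$ does not meet $n\Sigma$, and
$B^+$ contains no open edge of $E$. Otherwise it is \emph{dirty}. Note that
\begin{equation}\label{eq:inside}
\text{if $B$ meets $D$ and $B^+$ does not meet $n\Sigma$, then }
B^+\subset n\Om\,,
\end{equation}
because the connected set $B^+$ then meets $n\Om$ but not its boundary.

\medskip\noindent\emph{Step 1: moving the cutset out of the clean blocks.}
Let $U$ be the set of vertices joined to $S^1$ by a path of $D$ avoiding $E$.
Let $B$ be a clean block meeting $D$. The cluster $K(B)$ lies in $D$ by
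\eqref{eq:inside}, and it uses no edge of $E$. So it is contained either in $U$
or in $D\smallsetminus U$, and we say accordingly that $B$ has type $1$ or type
$2$. Let $T^j$ consist of $S^j$ and of all the vertices of the blocks of type
$j$.

A block $B$ of type $j$ is at distance at least $L$ from $T^{3-j}$. Indeed, a
clean neighbour $B'$ of $B$ has the same type, since the path given by (i) lies
in both $K(B)$ and $K(B')$. Moreover $d_\infty(B,n\Ga)>L$, so that
$d_\infty(B,S^{3-j})\geq L$ by \eqref{eq:near}.

Call a path of $D$, possibly reduced to one vertex, \emph{free} if it is open
and avoids $E$. Suppose that a free path goes from $x\in T^1$ to $y\in T^2$. If
$x\in S^1$, then $x\in U$. If $x$ lies in a block $B$ of type $1$, the path
reaches distance $L$ from $x$ before leaving $B^+$, so $x\in K(B)\subset U$ by
(ii). In the same way $y\notin U$. This is absurd, as a free path cannot leave
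$U$.

The set $U'$ of the vertices joined to $T^1$ by a free path therefore satisfies
$T^1\subset U'\subset D\smallsetminus T^2$. Let $\p U'$ be the set of the edges
of $D$ with exactly one endpoint in $U'$. No edge of $\p U'$ lies in a clean
block. Every open edge of $\p U'$ belongs to $E$, so $V(\p U')\leq V(E)$.

\medskip\noindent\emph{Step 2: keeping one connected piece.}
The blocks meeting $n\Sigma$ are dirty and form a connected family, which
covers $S^1\cup S^2$ by \eqref{eq:near}. Let $W$ be the connected component of
dirty blocks containing this family. Let $E'$ be the set of the edges of
$\p U'$ lying in a block of $W$, and let $E''=\p U'\smallsetminus E'$. We claim
that $E'$ is a cutset.

Consider a unit square of $\ZZ^d$ with an edge in $E''$, and a block $B$
containing this square. Then $B$ is dirty and is not in $W$, so none of its
neighbours is in $W$. Hence the square has no edge in $E'$, and it lies in $D$
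by \eqref{eq:inside}. Its edges in $E''$ are thus those with exactly one
endpoint in $U'$, and their number is even. Every closed path of $\ZZ^d$ is a
sum of unit squares modulo $2$, so it crosses $E''$ an even number of times.

A path from $S^1$ to $S^2$ in $D$ can be closed up inside the blocks of $W$,
which contain no edge of $E''$. It therefore crosses $E''$ an even number of
times. As it crosses $\p U'$ an odd number of times, it meets $E'$. So $E'$ is
a cutset, and it is minimal because $V(E')\leq V(E)$.

\medskip\noindent\emph{Step 3: counting.}
The set $E$ has at most $\lambda n^{d-1}/\eta$ edges of capacity at least
$\eta$. By \eqref{eq:sigma} and (iii), the number of blocks that are both good
and dirty is at most
$$m=\big\lceil(3^dC+4^d\lambda/\eta)\,n^{d-1}\big\rceil\,.$$
Fix a deterministic block $B_0$ meeting $n\Sigma$. If $\card W\geq2m$, there is
a connected family of $2m$ blocks containing $B_0$, of which at least $m$ are
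bad. The number of connected families of $2m$ blocks containing $B_0$ is at
most $\kappa^{2m}$, with $\kappa=\kappa(d)$. Among any $m$ blocks, at least
$m/4^d$ have the same index $a$ modulo $4$, and these are good or bad
independently. Thus
$$\PP[\phi_n\leq\lambda n^{d-1},\ \card W\geq 2m]
\leq(2\kappa)^{2m}\eps^{m/4^d}\leq e^{-m}\leq e^{-n^{d-1}}$$
for a suitable $\eps(d)$. If $\card W<2m$, then
$\card E'\leq2md(L+1)^d\leq\beta n^{d-1}$ for a constant $\beta$.
\end{proof}

\section{Construction of stationary streams}\label{sec:stream}

Let $(\be_1,\dots,\be_d)$ be the canonical basis. For a function $u$ on
$\ZZ^d$, put $\nabla_iu(x)=u(x+\be_i)-u(x)$. A random variable $g$, that is, a
measurable function of the capacities, defines a stationary field: $g(x)$ is
the value of $g$ at the shifted configuration $(t(e+x))_e$. We abbreviate
$\nabla_ig(0)$ to $\nabla_ig$. Let $t_i$ be the capacity of the edge
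$\langle0,\be_i\rangle$, so that $t_i(x)$ is that of
$\langle x,x+\be_i\rangle$.

A \emph{stationary stream} is a random vector $f=(f_1,\dots,f_d)$ such that,
almost surely, for all $x\in\ZZ^d$,
\begin{equation}\label{eq:stream}
|f_i(x)|\leq t_i(x)\quad(1\leq i\leq d)\,,\qquad
\sum_{i=1}^d\big(f_i(x-\be_i)-f_i(x)\big)=0\,.
\end{equation}

\begin{prop}\label{prop:stream}
For every unit vector $v$, there is a stationary stream $f$ with
$\EE[f]\cdot v\geq\nu(v)$.
\end{prop}

\begin{proof}
We first show that, for every bounded random variable $\chi$,
\begin{equation}\label{eq:cell}
\nu(v)\leq N:=\sum_{i=1}^d\EE\big[t_i\,|v_i+\nabla_i\chi|\big]\,.
\end{equation}
Say $|\chi|\leq M$. We cut the cylinder $Q_n$ of section \ref{sec:nu} along the
level sets of $w(x)=v\cdot x+\chi(x)$. Fix $h>0$, and let $X$ be the set of the
vertices of $Q_n$ with $|v\cdot x|\leq h+M+1$. Let $R$ be the set of the edges
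of $Q_n$ incident to a boundary vertex that belongs to $X$. For large $n$ these
edges are within a bounded distance of the relative boundary of $nA$. Comparing
volumes, we get
$$\card R=O(n^{d-2})\,,\qquad
\card X\leq(n+\sqrt d)^{d-1}(2h+2M+2+\sqrt d)\,.$$
For $|s|\leq h$, let $E_s$ be the set of the edges $\langle x,y\rangle$ of
$Q_n$ with $w(x)\leq s<w(y)$. Their endpoints lie in $X$. A path of $Q_n$ which
goes from the lower to the upper boundary vertices and avoids $R$ has both ends
outside $X$. It starts in $\{w<s\}$ and ends in $\{w>s\}$, so it meets $E_s$.
Hence $\tau_n(v)\leq V(R)+V(E_s)$. Integrating over $s\in[-h,h]$ gives
$$2h\,\tau_n(v)\leq2h\,V(R)+\sum_{x\in X}\sum_{i=1}^dt_i(x)\,|\nabla_iw(x)|\,.$$
For each $x$, the inner sum has mean $N$. Take expectations, divide by
$2hn^{d-1}$, and let $n\to\infty$ and then $h\to\infty$. This proves
\eqref{eq:cell}.

Now equip $L^1(\PP)^d$ with the norm $\sum_i\EE|\xi_i|$. Inequality
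\eqref{eq:cell} says that the vector $(t_iv_i)_i$ is at distance at least
$\nu(v)$ from the linear subspace
$\{(t_i\nabla_i\chi)_i\mid\chi\text{ bounded}\}$. By the Hahn--Banach theorem,
there are random variables $g_1,\dots,g_d$ with $|g_i|\leq1$ such that
$$\sum_i\EE[g_it_i]\,v_i\geq\nu(v)\,,\qquad
\sum_i\EE[g_it_i\nabla_i\chi]=0\quad\text{for all bounded }\chi\,.$$
Set $f_i=g_it_i$. By translation invariance, the second relation reads
$\EE\big[\chi\sum_i(f_i(-\be_i)-f_i(0))\big]=0$. Since $\chi$ is arbitrary,
\eqref{eq:stream} holds almost surely at $x=0$, and hence at every $x$.
\end{proof}

\section{Lower bound on the capacity of a cutset}\label{sec:lower}

\subsection{Analytic tools}

We use the multiparameter ergodic theorem (see chapter 6 of \cite{Krengel}) in
the following form, where the integer part is taken coordinatewise.

\begin{thm}\label{thm:ergodic}
Let $g\in L^2(\PP)$. Almost surely, the functions
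$y\mapsto g(\lfloor ny\rfloor)$ converge to the constant $\EE[g]$, weakly in
$L^2$ of every ball of $\RR^d$.
\end{thm}

Indeed, the ergodic theorem for $g$ gives the convergence of the integrals over
rational boxes, and the ergodic theorem for $g^2$ bounds the $L^2$ norms. We
also need the compactness theorem and the Gauss--Green formula for sets of
finite perimeter (Theorems 12.26 and 15.9 in \cite{Maggi}).

\begin{thm}\label{thm:bv}
A sequence of subsets of a fixed ball with bounded perimeters has a subsequence
converging in $L^1$ to a set of finite perimeter. If $F$ has finite perimeter,
then $\cH^{d-1}(\p^*F)<\infty$ and
$\int_F\nabla\psi\,dy=\int_{\p^*F}\psi\,v_F\,d\cH^{d-1}$ for all
$\psi\in C_c^\infty(\RR^d)$.
\end{thm}

\subsection{Flux through a cutset}

\begin{prop}\label{prop:lower}
Almost surely, every sequence of cutsets $E_n$ in $\Om_n$ with
$\card E_n=O(n^{d-1})$ satisfies
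$$\liminf_{n\to\infty}\frac{V(E_n)}{n^{d-1}}\geq\phi_\Om\,.$$
\end{prop}

\begin{proof}
The means of the stationary streams form a subset of $\RR^d$. Choose a
countable family $\cF$ of stationary streams whose means are dense in this
subset. By Proposition \ref{prop:stream},
\begin{equation}\label{eq:sup}
\sup_{f\in\cF}\EE[f]\cdot v\geq\nu(v)\qquad\text{for every unit vector }v\,.
\end{equation}
Almost surely, \eqref{eq:stream} holds for every $f\in\cF$, and the conclusion
of Theorem \ref{thm:ergodic} holds for all their components. We fix such a
configuration. The rest of the argument is deterministic.

\medskip\noindent\emph{Step 1: extraction of a limit.}
We may assume that the lower limit is finite and, passing to a subsequence,
that it is a limit $\ell$. For an edge $e=\langle y,y+\be_i/n\rangle$, write
$e^+=y+\be_i/n$, and put
$$\mu_n=\frac1{n^{d-1}}\sum_{e\in E_n}t(e)\,\delta_{e^+}\,.$$
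Let $U^1_n$ be the set of vertices joined to $\Ga^1_n$ by a path of $\Om_n$
avoiding $E_n$, and let $U^2_n=\Om_n\smallsetminus U^1_n$. Then
$\Ga^j_n\subset U^j_n$ for $j=1,2$, and
\begin{equation}\label{eq:exit}
\text{if an edge joins $z\in U^j_n$ to $\ZZ^d_n\smallsetminus U^j_n$, then it
belongs to $E_n$, or $z\in\Ga_n$.}
\end{equation}
So the two disjoint sets $F^j_n=U^j_n+[0,1/n)^d$ have bounded perimeters. Their
union differs from $\Om$ only within distance $2/n$ of $\Ga$, so it tends to
$\Om$ in $L^1$. Along a further subsequence, $F^1_n$ and $F^2_n$ converge in
$L^1$ to sets of finite perimeter $F^1\subset\Om$ and
$F^2=\Om\smallsetminus F^1$, and $\mu_n$ converges weakly to a measure $\mu$ of
total mass $\ell$.

\medskip\noindent\emph{Step 2: summation by parts.}
Fix $j\in\{1,2\}$, and let $O^j$ be the complement in $\RR^d$ of the compact
set $\Ga\smallsetminus\Ga^{3-j}$. Let $f\in\cF$ and let
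$\psi\in C^\infty_c(O^j)$ be nonnegative. For $x\in\ZZ^d$, set
$\psi_n(x)=\psi(x/n)$ and $u_n(x)=\mathbf 1_{U^j_n}(x/n)$.

For large $n$, every edge $e$ leaving $U^j_n$ with $\psi(e^+)\neq0$ belongs to
$E_n$. Otherwise its endpoint $z\in U^j_n$ is in $\Ga_n$, by \eqref{eq:exit}.
Being within $1/n$ of the support of $\psi$, this point is at distance at least
$1/n$ from $\Ga\smallsetminus\Ga^{3-j}$, which contains $\Ga^j$. Then
\eqref{eq:near} gives $z\in\Ga^{3-j}_n\subset U^{3-j}_n$, a contradiction.

The node law in \eqref{eq:stream} yields
$\sum_{x,i}f_i(x)\nabla_i(u_n\psi_n)(x)=0$. Expanding the gradient of the
product and using $|f_i|\leq t_i$, we obtain for large $n$
$$\frac1{n^{d-1}}\sum_{x,i}f_i(x)\,u_n(x)\,\nabla_i\psi_n(x)
=-\frac1{n^{d-1}}\sum_{x,i}f_i(x)\,\psi_n(x+\be_i)\,\nabla_iu_n(x)
\leq\int\psi\,d\mu_n\,.$$
The left-hand side equals
$$\sum_{i=1}^d\int f_i(\lfloor ny\rfloor)\,
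\Big(\mathbf 1_{F^j_n}(y)\;n\nabla_i\psi_n(\lfloor ny\rfloor)\Big)\,dy\,.$$
In $L^2$ of a large ball, the first factor converges weakly to $\EE[f_i]$ and
the second converges strongly to $\mathbf 1_{F^j}\,\p_i\psi$. With the
Gauss--Green formula, we conclude that
\begin{equation}\label{eq:flux}
\int_{\p^*F^j}\psi\;\EE[f]\cdot v_{F^j}\,d\cH^{d-1}
=\int_{F^j}\EE[f]\cdot\nabla\psi\,dy\leq\int\psi\,d\mu\,.
\end{equation}

\medskip\noindent\emph{Step 3: choice of the stream.}
Since $\psi$ is arbitrary, \eqref{eq:flux} is an inequality between measures on
$O^j$. Let $\rho^j$ be the density of the absolutely continuous part of $\mu$
with respect to the restriction of $\cH^{d-1}$ to $O^j\cap\p^*F^j$. Then
$\rho^j\geq\EE[f]\cdot v_{F^j}$ almost everywhere, for each $f\in\cF$. As $\cF$
is countable, \eqref{eq:sup} gives $\rho^j\geq\nu(v_{F^j})$ almost everywhere.
Finally, the sets $\Om\cup\Ga^2\subset O^1$ and $\Ga^1\subset O^2$ are
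disjoint, so
\[
\ell\geq\mu(\Om\cup\Ga^2)+\mu(\Ga^1)\geq\cI_\Om(F^1)\geq\phi_\Om\,.\qedhere
\]
\end{proof}

\section{Concentration and end of the proof}\label{sec:end}

The last tool is an inequality of Boucheron, Lugosi and Massart (Corollary 3 in
\cite{BLM}).

\begin{thm}\label{thm:blm}
Let $Z$ be an integrable function of independent variables $X_1,\dots,X_k$. Let
$Z^{(i)}$ be its value when $X_i$ is replaced by an independent copy. Suppose
that, for a constant $c>0$, almost surely
$$\sum_{i=1}^k\EE\big[(Z^{(i)}-Z)_+^2\,\big|\,X_1,\dots,X_k\big]\leq c\,.$$
Then $\PP[Z<\EE[Z]-s]\leq\exp(-s^2/(4c))$ for all $s>0$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:main}]
There is nothing to prove if $\lambda<0$. Let $0\leq\lambda<\phi_\Om$, put
$\delta=(\phi_\Om-\lambda)/2$, and take $\beta$ from Proposition
\ref{prop:size}. The edges of $\Om_n$ incident to $\Ga^1_n$ form a cutset with
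$O(n^{d-1})$ edges. After increasing $\beta$ if necessary, we may therefore
define, for every $n$,
$$Z_n=\min\{V(E)\mid E\text{ is a cutset and }\card E\leq\beta n^{d-1}\}\,.$$
By Proposition \ref{prop:lower} and Fatou's lemma,
$\EE[Z_n]>(\lambda+\delta)n^{d-1}$ for large $n$.

Let $E$ achieve the minimum defining $Z_n$. If one capacity $t(e)$ is replaced
by an independent copy $t'(e)$, the set $E$ is still a competitor, so $Z_n$
increases by at most $t'(e)\mathbf 1_{e\in E}$. Theorem \ref{thm:blm} thus
applies with $c=m_2\beta n^{d-1}$. Together with Proposition \ref{prop:size},
it gives for large $n$
\[
\PP[\phi_n\leq\lambda n^{d-1}]
\leq e^{-n^{d-1}}+\PP[Z_n\leq\lambda n^{d-1}]
\leq e^{-n^{d-1}}+\exp\Big(-\frac{\delta^2}{4m_2\beta}\,n^{d-1}\Big)\,.\qedhere
\]
\end{proof}

\end{document}
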